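\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rep}{rep}
\newcommand{\Q}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Indecomposable modules over axial algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study modules over axial algebras of Jordan type $\eta$ by translating them into representations of quivers. Gorshkov and Shpectorov asked whether the dimension of an indecomposable module is bounded in terms of the number of generating axes. We show that this fails already for two axes, and that it holds in characteristic zero whenever $2/\eta$ is not an integer. For every finite-dimensional Matsuo algebra over an algebraically closed field of characteristic zero, we describe the module category by a quiver with relations and determine its representation type. The pure modules of all $2$-generated algebras are classified, which answers a second question of these authors.
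\end{abstract}

\section{Introduction}
Axial algebras are commutative non-associative algebras generated by idempotents whose eigenspaces multiply in a prescribed way. Those of Jordan type $\eta$ were introduced by J. Hall, F. Rehren and S. Shpectorov \cite{HRS}. They include the Jordan algebras generated by primitive idempotents, where $\eta=\frac12$, and the Matsuo algebras of $3$-transposition groups.

For Jordan algebras, the theory of modules is classical. N. Jacobson showed that it is governed by a finite-dimensional associative algebra \cite{Ja}. I. Kashuba, S. Ovsienko and I. Shestakov studied representation types by means of quivers and found Jordan algebras of tame and of wild type \cite{KOS}.

Modules over axial algebras were introduced by T. De Medts and M. Van Couwenberghe \cite{DV}. They relate the modules of a Matsuo algebra to representations of a universal $3$-transposition group. This accounts for the \textit{pure} modules, on which no axis has the eigenvalue $1$.

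In their list of open problems, I. Gorshkov and S. Shpectorov ask two questions about modules over algebras of Jordan type. Can the pure modules of the $2$-generated algebras be classified \cite[Problem 4.22]{GS}? Is the dimension of an indecomposable module bounded by a function of the number of generating axes \cite[Problem 4.23]{GS}? We answer both.

The necessary background is collected in Section \ref{theor}.

In Section \ref{trans}, modules are translated into modules over an associative algebra. We prove an analogue of Jacobson's finiteness theorem, in which one configuration of two axes has to be excluded.

Section \ref{pure} contains normal forms for the pure modules of all $2$-generated algebras. There are at most six indecomposable ones, each of dimension at most three.

In Section \ref{matsuo}, we describe all modules of a Matsuo algebra in characteristic zero by a quiver with zero relations, and read off the representation type from a bipartite graph.

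Finally, the second question is treated in Section \ref{bounds}. The answer is positive in characteristic zero if $2/\eta\notin\mathbf{Z}$. It is negative for every $\eta$ in positive characteristic, and for $\eta=\frac12$ over every field. In the latter case two axes suffice, three suffice for pure modules, and with four axes even the simple modules are unbounded. For the other integral values of $2/\eta$ we obtain a criterion for each single Matsuo algebra and infinitely many negative cases, but no complete list of the values which admit a uniform bound.

\section{Theoretical background}\label{theor}
We fix a field $K$ of characteristic different from $2$ and an element $\eta\in K\setminus\{0,1\}$.

\subsection{Algebras of Jordan type and their modules}
The \textit{fusion law of Jordan type $\eta$} is the symmetric rule
\[1*1=\{1\},\quad 1*0=\emptyset,\quad 0*0=\{0\},\quad 1*\eta=0*\eta=\{\eta\},\quad \eta*\eta=\{1,0\}.\]
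Let $A$ be a commutative $K$-algebra. For $a\in A$, we denote by $A_\lambda(a)$ the $\lambda$-eigenspace of the multiplication by $a$; a set of indices stands for the sum of the eigenspaces. An \textit{axis} is a non-zero idempotent $a$ with
\[A=Ka\oplus A_0(a)\oplus A_\eta(a)\quad\textrm{and}\quad A_\lambda(a)A_\mu(a)\subseteq A_{\lambda*\mu}(a).\]
The linear map $\tau_a$ which is $-1$ on $A_\eta(a)$ and $1$ on the other two summands is an automorphism of $A$.

An \textit{algebra of Jordan type $\eta$} is an algebra $A$ together with a generating set $X$ of axes. We always close $X$ under the maps $\tau_a$, $a\in X$, and call $A$ \textit{$m$-generated} if $X$ is the closure of $m$ axes. The following notion is taken from \cite[Definition 4.20]{GS}.

\begin{definition}\label{defmod}
An $A$-module is a vector space $M$ with a linear map $A\rightarrow\End_K(M)$, $x\mapsto L_x$, such that for every $a\in X$ the eigenspaces $M_\mu(a)$ of $L_a$ fulfill
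\[M=M_1(a)\oplus M_0(a)\oplus M_\eta(a)\quad\textrm{and}\quad A_\lambda(a)M_\mu(a)\subseteq M_{\lambda*\mu}(a).\]
It is called pure if $M_1(a)=0$ for all $a\in X$.
\end{definition}

One may also impose these conditions on all axes of $A$, which yields a full subcategory. Our upper bounds then remain valid, and the counterexamples of Theorems \ref{two} and \ref{three} lie in this subcategory.

For $\alpha\in K$, let $S(\alpha)$ be the algebra with basis $a,b,\sigma$ and products
\[a^2=a,\quad b^2=b,\quad ab=\sigma+\tfrac12(a+b),\quad \sigma x=\tfrac12(\alpha-1)x\ \textrm{ for all } x.\]
We set $\gamma:=2\alpha-1$. A direct calculation shows that
\begin{equation}\label{eigen}
\sigma-\tfrac12(\alpha-1)a\quad\textrm{and}\quad b-\gamma a+2\sigma
\end{equation}
span the eigenspaces of $a$ for $0$ and $\frac12$, respectively; the same holds with $a$ and $b$ interchanged. The next theorem is proved in \cite{HRS}.

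\begin{theorem}\label{HRS}
An algebra of Jordan type $\eta$ is spanned by $X$. Let $a,b\in X$ be distinct.
\begin{enumerate}
\item Let $\eta\neq\frac12$. Then either $ab=0$, and the subalgebra generated by $a,b$ is $2B:=K\times K$, or $c:=\tau_a(b)=\tau_b(a)$ is a third axis and $ab=\frac\eta2(a+b-c)$. In the second case the subalgebra is the algebra $3C(\eta)$ with basis $a,b,c$ or, if $\eta=-1$, possibly its factor $3C(-1)^\times$ by $K(a+b+c)$.
\item Let $\eta=\frac12$. Then the subalgebra is $S(\alpha)$ for some $\alpha$, or $S(0)/Kab=2B$, or $S(1)/K\sigma$. We denote the occurring parameter by $\alpha(a,b)$.
\end{enumerate}
\end{theorem}

\subsection{Fischer spaces and Matsuo algebras}
We view a \textit{Fischer space} as a set $D$ with permutations $\tau_a$, $a\in D$, such that $\tau_a^2=1$, $\tau_a(a)=a$ and $\tau_a\tau_b\tau_a=\tau_{\tau_a(b)}$, and such that distinct points $a,b$ fulfill one of the conditions
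\[a\perp b:\ \ \tau_a(b)=b,\ \tau_b(a)=a;\qquad\quad a\sim b:\ \ \tau_a(b)=\tau_b(a)\notin\{a,b\}.\]
The \textit{Matsuo algebra} $A(D)$ has the basis $D$ and the products $a^2=a$, $ab=0$ if $a\perp b$, and $ab=\frac\eta2(a+b-\tau_a(b))$ if $a\sim b$. It is of Jordan type $\eta$ with $X=D$ (see \cite{HRS}). By Theorem \ref{HRS}, every algebra of Jordan type $\eta\neq\frac12$ is a factor of $A(X)$.

Following \cite{DV}, we consider the group
\[G(D):=\langle\, t_a,\ a\in D\mid t_a^2=1,\ t_at_bt_a=t_{\tau_a(b)}\,\rangle,\]
which acts on $D$. It is a \textit{$3$-transposition group}, that is, it is generated by a conjugation-invariant set of involutions whose pairwise products have order at most $3$. By a theorem of H. Cuypers and J. Hall \cite{CH}, such a group is finite if finitely many of these involutions generate it.

\begin{lemma}\label{order}
The order of a $3$-transposition group generated by $m$ of its transpositions is bounded by a function of $m$.
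\end{lemma}
\begin{proof}
Assume there are such groups $F/N_i$ whose orders tend to infinity, where $F$ is the free product of $m$ groups of order $2$. After passing to a subsequence, each element of $F$ lies in almost all or in only finitely many $N_i$. The elements of the first kind form a normal subgroup $N$, and $F/N$ is again a $3$-transposition group. Thus, $N$ has finite index and is finitely generated. Then $N\subseteq N_i$ for almost all $i$, a contradiction.
\end{proof}

\subsection{Quivers}
We denote by $\rep(\Q,I)$ the category of finite-dimensional representations of a quiver $\Q$ bound by relations $I$. Over an algebraically closed field, a connected quiver without relations is of finite type if it is a Dynkin quiver, tame if it is an extended Dynkin quiver, and wild otherwise. In the last two cases it has indecomposable representations of arbitrarily large dimension (see \cite{DW}).

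\section{Translation to an associative algebra}\label{trans}
Assume that $L_a$ is diagonalizable with eigenvalues in $\{1,0,\eta\}$. Let $p_a$ be the projection onto $M_1(a)$, and let $t_a$ be the involution which is $-1$ on $M_\eta(a)$ and $1$ on the other eigenspaces. Both are quadratic polynomials in $L_a$ whose coefficients only depend on $\eta$, and
\begin{equation}\label{La}
L_a=p_a+\tfrac\eta2(1-t_a).
\end{equation}
The fusion law of Definition \ref{defmod} for the axis $a$ is equivalent to
\begin{align}
t_aL_xt_a&=L_{\tau_a(x)} &&\textrm{for all } x\in A,\label{F1}\\
L_xp_a&=p_aL_x=0 &&\textrm{for all } x\in A_0(a).\label{F2}
\end{align}
If the conditions of Definition \ref{defmod} hold for $a$ and $b$, then conjugation by $t_a$ shows that they hold for $\tau_a(b)$. It therefore suffices to check them on generators.

Let $U(A)$ be the factor of the tensor algebra of $A$ by the relations $L_a(L_a-1)(L_a-\eta)=0$, (\ref{F1}) and (\ref{F2}) for $a\in X$. The $A$-modules are exactly the $U(A)$-modules, and the pure ones are the modules over $U_0(A):=U(A)/(p_a\mid a\in X)$.

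\begin{lemma}\label{line}
For $x\in\{a,b,c\}$, let $t_x,p_x$ be elements of an associative algebra with $t_x^2=1$ and $p_x^2=t_xp_x=p_xt_x=p_x$, such that conjugation by $t_x$ interchanges the other two indices. Define $L_x$ by (\ref{La}) and set $z:=L_b+L_c-\eta L_a$. Then each of the equations $zp_a=0$ and $p_az=0$ is equivalent to
\[p_at_bp_a=\tfrac\eta2\,p_a,\]
and in this case $p_bp_a=\frac\eta2\,t_cp_a$.
\end{lemma}
\begin{proof}
We have $L_cp_a=t_aL_bp_a$, $p_b=t_cp_at_c$ and $p_at_cp_a=p_at_bp_a$. Furthermore, $(1+t_a)t_bp_a=(1+t_a)t_cp_a=(t_b+t_c)p_a$. Therefore,
\[zp_a=(1+t_a)L_bp_a-\eta p_a=(t_b+t_c)\left(p_at_bp_a-\tfrac\eta2p_a\right).\]
The equations $t_bt_c=t_ct_a$ and $t_ct_b=t_bt_a$ yield $(t_b+t_c-1)(t_b+t_c)p_a=2p_a$, so the first factor can be cancelled. The claim on $p_az$ follows by passing to the opposite algebra. Finally, $p_bp_a=t_cp_at_cp_a=\frac\eta2t_cp_a$.
\end{proof}

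\begin{theorem}\label{finite}
Let $n:=\dim A$ be finite and set $s:=\binom{n+2}{2}$.
\begin{enumerate}
\item We have $\dim U_0(A)\leq 3\cdot s!$.
\item If $\eta\neq\frac12$, or if $\alpha(a,b)\neq\frac12$ for all distinct $a,b\in X$, then $\dim U(A)\leq 3(n+1)\cdot s!$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R\subseteq U(A)$ be the subalgebra generated by the $t_a$. These lie in the span of the elements $1,L_x,L_x^2$, $x\in A$, which has dimension at most $s$. We choose a basis of their span among them. A word in this basis in which a letter $t_a$ is repeated contains a factor $t_awt_a$, which is a product of conjugates of the letters of $w$. By induction on the length, $R$ is spanned by the words without repetitions, and $\dim R\leq 3\cdot s!$. Since $X$ spans $A$, equation (\ref{La}) shows that $R$ maps onto $U_0(A)$. This proves 1.

\textbf{Claim:} Under the assumptions of 2., $p_bp_a\in Rp_a$ for all $a,b\in X$.

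This is clear for $a=b$. If $ab=0$, then $L_bp_a=0$ by (\ref{F2}), thus $p_bp_a=0$. In the remaining case with $\eta\neq\frac12$, we have $b+c-\eta a\in A_0(a)$ and Lemma \ref{line} applies.

Let $\eta=\frac12$ and $\alpha:=\alpha(a,b)$, so that $\gamma\neq0$. Let $m\in M_1(a)$ for some module $M$, and write $m=m_1+m_0+m_h$ with respect to the eigenvalues $1,0,\frac12$ of $L_b$. By (\ref{eigen}), the operator $L_\sigma$ commutes with $L_a$ and $L_b$ and acts by $\frac12(\alpha-1)$ on $m$, hence on its three components. The operator $L_b-\gamma L_a+2L_\sigma$ anticommutes with $t_a$ and sends $m$ to $L_bm-\alpha m$. Thus,
\[(1+t_a)\left(m_1+\tfrac12m_h\right)=2\alpha m.\]
The operator $Y:=L_a-\gamma L_b+2L_\sigma$ anticommutes with $t_b$, and $Ym=\alpha m-\gamma L_bm$. Comparing the $t_b$-fixed components, we obtain
\[\alpha(m_1+m_0)-\gamma m_1=Ym_h=\left(L_a-\tfrac12\right)m_h.\]
The right hand side is fixed by $t_a$, so $\gamma(1-t_a)m_1=\alpha(1-t_a)(m_1+m_0)$. We insert $m_h=\frac12(1-t_b)m$ and $m_1+m_0=\frac12(1+t_b)m$ and arrive at
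\[2p_bp_a=\left(2\alpha-\tfrac14(1+t_a)(1-t_b)+\tfrac{\alpha}{2\gamma}(1-t_a)(1+t_b)\right)p_a,\]
which proves the claim.

By (\ref{La}), the space $E:=R+\sum_{x\in A}L_xR$ equals $R+\sum_{a\in X}p_aR$. It is an $R$-bimodule by (\ref{F1}), and therefore a subalgebra by the claim. Hence $U(A)=E$, and $\dim E\leq(n+1)\dim R$.
\end{proof}

We will see in Theorem \ref{four} that the assumption of the second part cannot be dropped.

\section{Normal forms for pure modules}\label{pure}
Let $A$ be generated by two distinct axes $a,b$. On a pure module, $e:=\eta^{-1}L_a$ and $f:=\eta^{-1}L_b$ are idempotents. We set $d:=e-f$ and $\epsilon:=1-2e=t_a$. For any two idempotents, $d^2$ commutes with $e$ and $f$, the element $u:=ef(1-e)+(1-e)fe$ anticommutes with $\epsilon$, and
\begin{equation}\label{peirce}
f=e+d^2\epsilon+u,\qquad u^2=d^2-d^4.
\end{equation}

\begin{lemma}\label{cubic}
Let $A=S(\alpha)$ and $\lambda:=1-\alpha$, or let $A=3C(\eta)$ and $\lambda:=\frac34$. The pure $A$-modules correspond to the pairs of idempotents $e,f$ with $d^3=\lambda d$. In the first case, $4L_\sigma=2(d^2-\lambda)e-d^2$.
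\end{lemma}
\begin{proof}
Condition (\ref{F2}) is void for pure modules. Let $A=S(\alpha)$. By (\ref{eigen}), condition (\ref{F1}) for $a$ states that $L_\sigma$ commutes with $\epsilon$ and that $f-\gamma e+4L_\sigma$ anticommutes with $\epsilon$. By (\ref{peirce}), this is equivalent to
\[4L_\sigma=(\gamma-1)e-d^2\epsilon=2(d^2-\lambda)e-d^2.\]
For $b$ we obtain the same formula with $f$ in place of $e$. The two formulas agree if and only if $(d^2-\lambda)d=0$.

For $A=3C(\eta)$, condition (\ref{F1}) for $a$ and $b$ amounts to $t_c=t_at_bt_a=t_bt_at_b$. The claim follows from $t_a-t_b=-2d$ and the identity $(t_a-t_b)^3=3(t_a-t_b)-t_at_bt_a+t_bt_at_b$.
\end{proof}

\begin{theorem}\label{purelist}
Let $A$ and $\lambda$ be as in Lemma \ref{cubic}. Every pure module is a direct sum of the following pairwise non-isomorphic indecomposable modules.
\begin{enumerate}
\item If $\lambda\neq0,1$: the two one-dimensional modules with $e=f\in\{0,1\}$, and
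\[e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}1-\lambda&\lambda(1-\lambda)\\1&\lambda\end{pmatrix}.\]
\item If $\lambda=1$: the four one-dimensional modules with $e,f\in\{0,1\}$, and
\[e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\1&1\end{pmatrix}\ \textrm{ or }\ f=\begin{pmatrix}0&1\\0&1\end{pmatrix}.\]
\item If $\lambda=0$: two modules of each dimension $k\in\{1,2,3\}$. Here $e$ is diagonal with alternating entries $0$ and $1$, the matrix $u$ is a nilpotent Jordan block, and $f=e+u+u^2\epsilon$.
\end{enumerate}
For the remaining $2$-generated algebras, the list consists of the four one-dimensional modules if $A=2B$, of the modules in 3. with $k\leq2$ if $A=S(1)/K\sigma$, and of the one-dimensional module $e=f=0$ if $A=3C(-1)^\times$ and $-1\neq\frac12$.
\end{theorem}
\begin{proof}
Let $\lambda\neq0$. Then $\lambda^{-1}d^2$ is a central idempotent. On its kernel, $\lambda d=d^3=0$, that is, $e=f$. On its image, (\ref{peirce}) yields $f=e+\lambda\epsilon+u$ and $u^2=\lambda(1-\lambda)$. Conversely, every such $u$ which anticommutes with $\epsilon$ defines an idempotent $f$ with $d^2=\lambda$. If $\lambda\neq1$, then $u$ is an isomorphism between the two eigenspaces of $e$, and we obtain 1. If $\lambda=1$, then $u^2=0$, and a Jordan basis of $u$ consisting of eigenvectors of $e$ yields 2.

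Let $\lambda=0$. Then (\ref{peirce}) shows $u^2=d^2$ and $u^3=-d^3-d^4\epsilon=0$. Conversely, if $u$ anticommutes with $\epsilon$ and $u^3=0$, then $f:=e+u+u^2\epsilon$ is an idempotent with $d^2=u^2$ and $d^3=0$. A Jordan basis as before yields 3.

For $2B$, condition (\ref{F1}) states that $e$ and $f$ commute. For $S(1)/K\sigma$, the equation $L_\sigma=0$ is equivalent to $d^2=0$ by Lemma \ref{cubic}. In the last case the characteristic is not $3$, and the additional relation reads $t_a+t_b+t_c=3$. This sum acts by $3$, $-3$ and $0$ on the three modules in 1.
\end{proof}

\section{About the modules of a Matsuo algebra}\label{matsuo}
We fix a finite Fischer space $D$ and denote by $G$ the finite group $G(D)$. All modules in this section are finite-dimensional.

\subsection{Generators and relations}
\begin{lemma}\label{rel}
An $A(D)$-module is the same as a $KG$-module together with idempotents $p_a$, $a\in D$, such that $gp_ag^{-1}=p_{g(a)}$ for $g\in G$, $t_ap_a=p_a$, and
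\[t_bp_a=p_a,\ \ p_bp_a=0\quad\textrm{if } a\perp b;\qquad\quad p_at_bp_a=\tfrac\eta2p_a\quad\textrm{if } a\sim b.\]
\end{lemma}
\begin{proof}
By (\ref{La}), giving $L_a$ amounts to giving an involution $t_a$ and an idempotent $p_a$ with $t_ap_a=p_at_a=p_a$. Condition (\ref{F1}) states that the $t_a$ fulfill the relations of $G$ and permute the $p_a$ accordingly. The space $A(D)_0(a)$ is spanned by the points $b\perp a$ and the elements $b+\tau_a(b)-\eta a$ with $b\sim a$. For the former, $L_bp_a=0$ is equivalent to $t_bp_a=p_a$ and $p_bp_a=0$. As $t_b$ commutes with $p_a$, the equation $p_aL_b=0$ then follows from $p_ap_b=0$. For the latter, Lemma \ref{line} applies.
\end{proof}

Setting $p_a=0$, we recover the correspondence of \cite{DV} between pure modules and $KG$-modules. The relations resemble those of the Brauer algebras of simply laced type \cite{CFW}, and the operator $\Phi$ below plays the role of the Gram matrix in \cite{HW}.

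For $a\in D$, let $C_a\subseteq G$ be the stabilizer of $a$, and let $N_a$ be its normal subgroup generated by $t_a$ and all $t_b$ with $b\perp a$. We call a $KG$-module $V=\bigoplus_{a\in D}V_a$ \textit{graded} if $gV_a=V_{g(a)}$ and if $N_a$ acts trivially on $V_a$. Let $k_a$ be the number of points $c\sim a$, and let $\Omega:=\sum_{c\in D}t_c$, which is central in $KG$. We define a $G$-endomorphism $\Phi$ of $V$ by
\begin{equation}\label{Phi}
\Phi(v):=v+\tfrac\eta2\sum_{c\sim a}t_cv=v+\tfrac\eta2\left(\Omega-|D|+k_a\right)v\qquad\textrm{for } v\in V_a.
\end{equation}

\begin{lemma}\label{quad}
The category of $A(D)$-modules is equivalent to the category of tuples $(M,V,\iota,\pi)$, where $M$ is a $KG$-module, $V$ is a graded $KG$-module, and $\iota\colon V\rightarrow M$ and $\pi\colon M\rightarrow V$ are $G$-linear with $\pi\iota=\Phi$. Morphisms are required to preserve the grading of $V$.
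\end{lemma}
\begin{proof}
Given a module $M$, let $V$ be the external direct sum of the spaces $V_a:=p_aM$, let $\iota$ be the summation, and set $\pi(m):=(p_am)_a$. On $p_aM$, the operator $p_b$ is the identity if $b=a$, zero if $b\perp a$, and $\frac\eta2t_{\tau_a(b)}$ if $b\sim a$ by Lemma \ref{line}. Thus, $\pi\iota=\Phi$.

Conversely, let $\iota_a$ and $\pi_a$ be the components of $\iota$ and $\pi$, and set $p_a:=\iota_a\pi_a$. Since $\pi_a\iota_a=1$, this is an idempotent whose image is identified with $V_a$. For $b\sim a$ and $c:=\tau_b(a)$, we have $\pi_a\iota_c=\frac\eta2t_b$, hence $p_at_bp_a=\iota_a\pi_a\iota_ct_b\pi_a=\frac\eta2p_a$. The other relations of Lemma \ref{rel} are immediate, and the two constructions are inverse to each other.
\end{proof}

\subsection{The associated quiver}
For the rest of this section, let $K$ be algebraically closed of characteristic zero.

The category of graded modules is semisimple. Its simple objects are the modules $\Delta_\chi:=\Ind_{C_a}^G\chi$, where $a$ runs through representatives of the $G$-orbits in $D$, and $\chi$ through the irreducible representations of $C_a/N_a$. For an irreducible representation $\rho$ of $G$, let $m_{\chi\rho}$ be its multiplicity in $\Delta_\chi$, let $\omega_\rho$ be the scalar by which $\Omega$ acts on it, and set
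\[\theta_{\chi\rho}:=\omega_\rho-|D|+k_a.\]
The number $\omega_\rho$ is an algebraic integer. It is rational, since involutions have integral traces. Hence $\theta_{\chi\rho}\in\mathbf{Z}$.

Let $B(D)$ be the bipartite graph on the vertices $\chi$ and $\rho$ which has $m_{\chi\rho}$ edges between $\chi$ and $\rho$ if $\theta_{\chi\rho}=-2/\eta$, and no such edge otherwise. We obtain a quiver $\Q$ by replacing each edge by two opposite arrows. Let $I$ be generated by all paths $\chi\rightarrow\rho\rightarrow\chi'$, including those with $\chi=\chi'$.

\begin{theorem}\label{quiver}
The category of $A(D)$-modules is equivalent to $\rep(\Q,I)$.
\end{theorem}
\begin{proof}
We decompose the objects of Lemma \ref{quad} as $M=\bigoplus_\rho\rho\otimes M_\rho$ and $V=\bigoplus_\chi\Delta_\chi\otimes V_\chi$, and fix decompositions of the $\Delta_\chi$ into irreducible $G$-modules. By Schur's Lemma, $\iota$ and $\pi$ are given by linear maps
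\[\iota_{\chi\rho j}\colon V_\chi\rightarrow M_\rho,\qquad \pi_{\chi\rho j}\colon M_\rho\rightarrow V_\chi,\qquad 1\leq j\leq m_{\chi\rho}.\]
By (\ref{Phi}), the equation $\pi\iota=\Phi$ states that $\pi_{\chi'\rho j'}\,\iota_{\chi\rho j}$ is the scalar $1+\frac\eta2\theta_{\chi\rho}$ if $(\chi',j')=(\chi,j)$, and zero otherwise.

Let us fix $\rho$ and call a pair $(\chi,j)$ regular if this scalar is non-zero. Let $W_\rho\subseteq M_\rho$ be the common kernel of the maps $\pi_{\chi\rho j}$ of all regular pairs. Then
\[M_\rho=W_\rho\oplus\bigoplus_{(\chi,j)\ \mathrm{regular}}\iota_{\chi\rho j}(V_\chi),\]
and this decomposition is functorial. The maps of the regular pairs are its inclusions and fixed non-zero multiples of its projections. For every other pair, $\iota_{\chi\rho j}$ has its image in $W_\rho$, and $\pi_{\chi\rho j}$ vanishes on the remaining summands. These pairs are the edges of $B(D)$ at $\rho$. Thus, the spaces $V_\chi$ and $W_\rho$ form a representation of $\Q$ bound by $I$, and the displayed formula defines an inverse functor.
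\end{proof}

\subsection{The representation type}
We construct a quiver $\Q'$ by splitting each vertex $\rho$ of $\Q$ into a source $\rho^+$ and a sink $\rho^-$. This is the separation of nodes in the sense of R. Mart\'inez-Villa \cite{MV}. We call $A(D)$ tame or wild if $\Q'$ is.

\begin{theorem}\label{type}
The indecomposable $A(D)$-modules are in bijection with the indecomposable representations of $\Q'$ other than the simple ones at the vertices $\rho^-$. Furthermore:
\begin{enumerate}
\item All $A(D)$-modules are semisimple if and only if $B(D)$ has no edges.
\item The dimensions of the indecomposable modules are bounded if and only if no two edges of $B(D)$ meet. In this case, there are only finitely many of them.
\item Otherwise, $A(D)$ is tame if every component of $B(D)$ is a path with at most two edges, and wild if not.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a representation of $(\Q,I)$, we place the sum of the images of all arrows ending in $\rho$ at $\rho^-$, and the corresponding quotient of $W_\rho$ at $\rho^+$. This defines a functor to the representations of $\Q'$. A choice of complements shows that it is full, and that it reaches exactly the representations without a simple summand at any $\rho^-$. Its kernel is an ideal of square zero. Therefore, it preserves and reflects indecomposability and isomorphism, and the bijection follows from Theorem \ref{quiver}. The same theorem yields 1.

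A component of $B(D)$ with one edge gives rise to a quiver of type $A_3$. The paths $\rho-\chi-\rho'$ and $\chi-\rho-\chi'$ give rise to the types $\widetilde D_4$ and $\widetilde A_3$. A component with a double edge or with at least three edges yields a connected quiver which properly contains one of type $\widetilde A_1$, $\widetilde A_3$ or $\widetilde D_4$, and which is therefore wild. Since the spaces $V_\chi$ and $W_\rho$ embed into $M$, the claims follow.
\end{proof}

If $\chi$ is trivial, then $\Delta_\chi$ is the permutation module of an orbit, and the $\theta_{\chi\rho}$ of its constituents are the eigenvalues of the graph defined by $\sim$ on this orbit.

\begin{example}\label{sym}
Let $D$ be the set of transpositions in the symmetric group $S_n$, $n\geq4$. The Coxeter presentation shows $G=S_n$, and $C_a=N_a$. The permutation module has three irreducible constituents, with the distinct eigenvalues $2(n-2)$, $n-4$ and $-2$. Thus, $B(D)$ has at most one edge, and $A(D)$ has finitely many indecomposable modules for every $\eta$.
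\end{example}

\begin{example}\label{copies}
Let $D$ consist of $r$ mutually perpendicular copies of the transpositions of $S_n$, $n\geq3$, and let $\eta=-1/(n-2)$. The trivial representation $\rho$ occurs in each of the $r$ permutation modules, with the eigenvalue $2(n-2)=-2/\eta$. Hence the indecomposable modules are unbounded for $r\geq2$, and $A(D)$ is wild for $r\geq3$.
\end{example}

\begin{example}\label{plane}
Let $D=\mathbf{F}_3^2$ with $\tau_a(b)=-a-b$, and let $\eta=2$. The algebra $A(D)$ is $3$-generated. The graph defined by $\sim$ is complete, and its eigenspace for $-1=-2/\eta$ is a sum of four two-dimensional irreducible modules. Hence $A(D)$ is wild.
\end{example}

\section{Bounds for the dimensions of indecomposable modules}\label{bounds}
We return to an arbitrary field $K$ of characteristic different from $2$ and begin with the positive part of the answer to \cite[Problem 4.23]{GS}.

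\begin{theorem}\label{positive}
There is a function $F\colon\mathbf{N}\rightarrow\mathbf{N}$ with the following property. Let $K$ be of characteristic zero, let $2/\eta\notin\mathbf{Z}$, and let $A$ be an $m$-generated algebra of Jordan type $\eta$. Then every $A$-module is a direct sum of simple modules of dimension at most $F(m)$.
\end{theorem}
\begin{proof}
Since $\eta\neq\frac12$, the algebra $A$ is a factor of $A(X)$, and it suffices to treat the latter. The group $G(X)$ is generated by $m$ of its transpositions and has at most $m$ orbits on $X$. By Lemma \ref{order}, $|X|$ is bounded in terms of $m$, and by Theorem \ref{finite}, so is the dimension of $U:=U(A(X))$. The formation of $U$ commutes with field extensions. Over the algebraic closure, $B(X)$ has no edges, since all $\theta_{\chi\rho}$ are integers. Theorem \ref{type} now shows that $U$ is semisimple.
\end{proof}

By Examples \ref{copies} and \ref{plane}, no such bound exists for $\eta\in\{2,-1,-\frac12,-\frac13,\ldots\}$. The assumption on the characteristic is needed as well.

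\begin{proposition}
Let $K$ be of characteristic $p>2$. For every $\eta$, some $(2p-1)$-generated Matsuo algebra has indecomposable pure modules of arbitrarily large dimension.
\end{proposition}
\begin{proof}
Let $D$ be the set of transpositions in $S_{2p}$. By Lemma \ref{rel}, the pure modules are the $KS_{2p}$-modules. The Sylow $p$-subgroups are not cyclic, so these include indecomposables of arbitrarily large dimension by D. Higman's theorem \cite{Hi}.
\end{proof}

\subsection{Small algebras of type one half}
From now on, let $\eta=\frac12$. Suppose that $\varphi$ is an automorphism of $A$ and that $g\in\mathrm{GL}(M)$ fulfills $gL_xg^{-1}=L_{\varphi(x)}$ for all $x$. Then the conditions of Definition \ref{defmod} pass from an axis $a$ to $\varphi(a)$. We use this observation in the next two proofs.

\begin{theorem}\label{two}
There is a $2$-generated algebra of Jordan type $\frac12$ and of dimension three which has an indecomposable module of dimension $4k$ for every $k\geq1$. These modules fulfill the conditions of Definition \ref{defmod} for all axes of the algebra.
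\end{theorem}
\begin{proof}
Let $A$ have the basis $a,v,w$ and the products $a^2=a$, $av=\frac12v$, $v^2=w$ and $wA=0$. Then $a$ is an axis. The non-zero idempotents are the elements $a_s:=a+sv+s^2w$, $s\in K$, and
\[\varphi_s\colon\ a\mapsto a_s,\quad v\mapsto v+2sw,\quad w\mapsto w\]
is an automorphism. Since $a_0a_1=a+\frac12v$, the axes $a_0$ and $a_1$ generate $A$; in fact, $A\cong S(1)$.

We consider a representation of a quiver of type $\widetilde A_3$, given by linear maps
\[T\xrightarrow{\ x_1\ }V_1\xrightarrow{\ y_1\ }T',\qquad T\xrightarrow{\ x_0\ }V_0\xrightarrow{\ y_0\ }T',\]
and extend these maps by zero to $M:=T\oplus V_1\oplus V_0\oplus T'$. Let $L_a$ act by $1$ on $V_1$, by $0$ on $V_0$ and by $\frac12$ on $T\oplus T'$, and set
\[L_v:=x_1+x_0+y_1+y_0,\qquad L_w:=2(y_1x_1-y_0x_0).\]
The fusion law holds for $a$ by construction. The operator $N:=2(x_0-x_1+y_1-y_0)$ fulfills $[N,L_a]=L_v$ and $[N,L_v]=2L_w$. Every product of three of the four maps vanishes. Hence conjugation by $g_s:=1+sN+\frac12s^2N^2$ sends $L_a$, $L_v$ and $L_w$ to $L_a+sL_v+s^2L_w$, $L_v+2sL_w$ and $L_w$. It thus induces $\varphi_s$, and the conditions hold for all axes.

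Now let all four spaces be $K^k$, let $x_1=x_0=y_1=1$, and let $y_0$ be a nilpotent Jordan block. An endomorphism of $M$ preserves $V_1$, $V_0$, $T\oplus T'$ and $T'=L_vV_1$. It therefore induces an endomorphism of the quiver representation, that is, a matrix commuting with $y_0$. The resulting surjection $\End_A(M)\rightarrow K[y_0]$ has a kernel of square zero. Thus, $\End_A(M)$ is local.
\end{proof}

By Theorem \ref{purelist}, two axes do not admit such an example with pure modules. Three axes do, by means of a Kronecker quiver as in the theory of Jordan modules \cite{KOS}.

\begin{theorem}\label{three}
For every $m\geq3$, there is an $m$-generated algebra of Jordan type $\frac12$ and of dimension $m$ whose pure modules contain the representations of the Kronecker quiver with $m-1$ arrows as a full subcategory. In particular, its indecomposable pure modules are unbounded. The modules in question fulfill the conditions of Definition \ref{defmod} for all axes.
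\end{theorem}
\begin{proof}
Let $A=Ka\oplus W$, where $\dim W=m-1$, $a^2=a$, $W^2=0$ and $av=\frac12v$ for $v\in W$. The axes are the elements $a+v$, and $m$ of them form a basis. A representation of the Kronecker quiver is a linear map $x\colon W\rightarrow\Hom_K(V,V')$. On $M:=V\oplus V'$, let $L_a$ act by $0$ on $V$ and by $\frac12$ on $V'$, and set $L_v:=x(v)$. The fusion law holds for $a$. Conjugation by $1-2x(v)$ induces the automorphism of $A$ which fixes $W$ and sends $a$ to $a+v$. Finally, homomorphisms preserve the eigenspaces of $L_a$, and are thus the morphisms of quiver representations.
\end{proof}

\subsection{Simple modules of unbounded dimension}
We end by discussing the configuration excluded in Theorem \ref{finite}. Let $A$ be the simple Jordan algebra with the basis $1,v_1,\ldots,v_4$ and the products $v_iv_j=\delta_{ij}1$. It is generated by the four axes $\frac12(1+v_i)$, whose closure is $X=\{\frac12(1\pm v_i)\}$. In contrast to the two previous theorems, the conditions of Definition \ref{defmod} are only imposed on $X$ here.

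\begin{theorem}\label{four}
The algebra $A$ has a simple module of dimension $10k$ for every $k\geq1$. In particular, $U(A)$ is infinite-dimensional.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the graph whose vertices are the subsets $S\subseteq\{1,2,3,4\}$ with two or three elements, and in which $S$ is joined to $S^j:=(\{1,2,3,4\}\setminus S)\cup\{j\}$ for each $j\in S$. Note that $(S^j)^j=S$. This graph arises from the complete graph on four vertices by subdividing every edge. It has ten vertices, and its fundamental group is free of rank three.

We consider vector spaces $M_S$ together with mutually inverse isomorphisms along the edges of $\Gamma$. On $M:=\bigoplus_SM_S$, let $L_1$ be the identity. Let $L_{v_j}$ act on $M_S$ by the given isomorphism $M_S\rightarrow M_{S^j}$ if $j\in S$, and by zero otherwise.

Then $L_{v_i}^3=L_{v_i}$, and $L_{v_i}^2$ is the projection onto the sum of the $M_S$ with $i\in S$. For $a=\frac12(1\pm v_i)$, this sum is $M_1(a)\oplus M_0(a)$, and the other summands form $M_{1/2}(a)$. The space $A_0(a)$ is spanned by $1-a$, which acts as required. The space $A_{1/2}(a)$ is spanned by the $v_j$ with $j\neq i$. These act as required, too, since exactly one of $S$ and $S^j$ contains $i$. Thus, $M$ is an $A$-module.

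The projections onto the $M_S$ are polynomials in the $L_{v_i}^2$. The submodules of $M$ therefore correspond to the subrepresentations of the monodromy representation of the fundamental group of $\Gamma$. This group has an irreducible representation of every dimension $k$: for $k\geq2$, the cyclic permutation matrix and the elementary matrix $1+E_{12}$ generate the full matrix algebra.
\end{proof}

\end{document}
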